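# A short proof of Bridson's conjugator length estimates for fibre products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P<G\times G$ be the fibre product of an epimorphism from a torsion-free hyperbolic group $G$ to a finitely presented group $Q$. Bridson bounded conjugator length in $P$ in terms of the Dehn function and the rel-cyclics Dehn function of $Q$. We derive his theorem in full from three short lemmas, with no estimates on the lengths of roots. We also show that, when $Q$ is a torsion-free proper quotient, his upper bound on relative conjugator length is always sharp.

## 1. Introduction

Throughout, $\pi:G\to Q$ is an epimorphism from a torsion-free hyperbolic group to a finitely presented group, $N=\ker\pi$, and
$$P=\{(g,h)\in G\times G:\pi(g)=\pi(h)\}.$$

We say that $z$ *conjugates $u$ to $v$* if $z^{-1}uz=v$. Let $\mathrm{CL}_P(n)$ be the least integer such that any two elements $U,V$ that are conjugate in $P$ and satisfy $|U|_P+|V|_P\le n$ have a conjugator $Z\in P$ with $|Z|_P\le \mathrm{CL}_P(n)$. Using the condition $|U|_{G\times G}+|V|_{G\times G}\le n$ instead, while still measuring $Z$ in $P$, defines
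$$\Lambda(n):=\mathrm{CL}_P^{G\times G}(n).$$

Fix a finite presentation of $Q$. For a word $w=_Q1$, let $\operatorname{Area}(w)$ be the least number of conjugates of relators and their inverses whose product is freely equal to $w$. The Dehn function $\delta_Q(n)$ is the maximum of $\operatorname{Area}(w)$ over such words with $|w|\le n$.

Call a triple $(w,u,p)$, consisting of two words and an integer, *$n$-admissible* if
$$|w|+|u|\le n,\qquad w=_Qu^p,\qquad |p|\le o(u)/2,$$
where $o(u)\le\infty$ is the order of $u$ in $Q$. The *rel-cyclics Dehn function* is
$$\delta_Q^c(n)=\max\{\operatorname{Area}(wu^{-p})+|p|n:\ (w,u,p)\text{ is $n$-admissible}\}.$$

A finitely generated group has *uniformly quasigeodesic cyclics* if there is $\lambda>0$ with $|g^m|\ge\lambda|m|$ for all $g\ne1$ and $m\in\mathbb Z$. We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$, and $f\simeq g$ if $f\preceq g\preceq f$.

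**Theorem 1** (Bridson [3, Theorem B]).

1. $\delta_Q\preceq \mathrm{CL}_P\preceq \mathrm{CL}_P^{G\times G}\preceq\delta_Q^c$.
2. If $Q$ is torsion-free, then $\delta_Q^c(n)\preceq n\,\mathrm{CL}_P^{G\times G}(n)$.
3. If $Q$ has uniformly quasigeodesic cyclics and $\mathrm{CL}_P^{G\times G}(n)\succeq n^2$, then $\delta_Q^c\simeq\mathrm{CL}_P^{G\times G}$.

In part 2, Bridson treats $\Lambda$ as growing at least linearly [3, §6]. In effect, $\Lambda(n)$ stands for the equivalent function $\Lambda(n)+n$. This reading is necessary when $G=Q=\mathbb Z$, since then $\Lambda=0$. We prove part 2 with this reading in all cases, and literally in every other case.

### Previous work

To my knowledge, [3] contains the only earlier proof of Theorem 1. Its qualitative counterpart is in [4], and [6] surveys conjugator length. The proof in [3] has three components.

- **Distortion** (§3). The distortion of $P$ in $G\times G$ is computed using the Bounded Noise Lemma of [1]. Earlier versions of this computation are due to Olshanskii–Sapir [12] and Llosa Isenrich–Tessera [10].
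- **The upper bound** (§§4.2 and 7). This quotes the linear bound on conjugator length in hyperbolic groups and passes to maximal roots. To control the roots, it proves that $G$ has *uniformly monotone cyclics*: $|g^i|_G\le k|g^p|_G$ for $0<i<p$. That proof, described there as "less direct than one would like", uses shortest conjugates, uniqueness of roots, the local-to-global principle, stability of quasigeodesics and translation numbers.
- **The lower bounds** (§§5 and 6). These are two separate arguments, each estimating lengths over a two-parameter family of conjugators.

### What is new

**The upper bound needs no roots.** Lemma 1 shortens a given conjugator $z$ inside the coset $\langle u\rangle z$. Its proof uses only slim quadrilaterals and the pigeonhole principle. It replaces both the monotonicity theorem and the quoted linear bound on conjugator length.

**One calculation gives all the lower bounds.** For a conjugator $(g,h)$ we look only at $h^{-1}g$. This removes a parameter, and with it the case analysis on the sizes of exponents (Lemma 3).

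**A sharper theorem follows.** In Section 5, which is not needed for Theorem 1, we add one published result on quasimorphisms and obtain the following.

**Theorem 2.** If $Q$ is torsion-free and $N\neq1$, then $\mathrm{CL}_P^{G\times G}\simeq\delta_Q^c$.

So for proper torsion-free quotients, the factor $n$ in part 2 and the two hypotheses of part 3 can be dropped.

Several ideas are borrowed. The test pairs in Lemma 3 are Bridson's, in the tradition of Miller [11]. So is the plan of adjusting a conjugator by centralising elements and reducing an exponent modulo an order in $Q$. Lemma 2 is the known distortion estimate, and we prove it by running the argument behind the Bounded Noise Lemma directly in $P$. The method of Lemma 1 is classical, and related descriptions of conjugators in hyperbolic groups appear in [7, 9]. I claim no novelty for that lemma as a fact about hyperbolic groups.

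## 2. Conventions and standard facts

Write $Q=\langle X\mid R\rangle$, where $X$ and $R$ are finite and $X$ is lifted to a generating set of $G$. Any finite presentation of $Q$ takes this form once finitely many elements of $N$ are added as both generators and relators. Deleting one of the new letters from a word costs one unit of area, so this does not change the $\simeq$ class of $\delta_Q$ or $\delta^c_Q$.

We may assume that $R$ consists of cyclically reduced words and is closed under inversion and cyclic permutation. Let $L\ge1$ bound their lengths. Area always refers to this presentation of $Q$. Constants implicit in $O(\cdot)$ depend only on $\pi$ and fixed choices, and $n\geq 1$ throughout.

We use van Kampen's lemma [2]: a word $w=_Q1$ labels the boundary cycle of a finite contractible planar 2-complex that has at most $\operatorname{Area}(w)$ faces, each labelled by a word of $R$.

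We also use four textbook facts about $G$, all of which are inputs to [3] as well.

- **(H1)** There is an integer $\eta$ such that each side of a geodesic quadrilateral in the Cayley graph of $G$ lies within distance $\eta$ of the union of the other three. This is immediate from slimness of triangles.
- **(H2)** $G$ is finitely presented, with linear Dehn function [5, III.Γ.2.6]. Its relators hold in $Q$, so $\operatorname{Area}(t)=O(|t|)$ for words $t=_G1$.
- **(H3)** The centraliser $C(u)$ of each $u\ne1$ in $G$ is cyclic. This follows from [5, III.Γ.3.10] and torsion-freeness.
- **(H4)** There is $\lambda>0$ with $|u^q|_G\ge\lambda|q|$ for all $u\neq1$ and $q\in\mathbb Z$ [5, III.Γ.3.10 and 3.17].

## 3. Three lemmas

**Lemma 1.** There is a constant $K$ with the following property. If $z^{-1}uz=v$ in $G$, where $u\ne1$ and $|u|_G,|v|_G\le n$, then $z=u^ks$ for some $k\in\mathbb Z$ and some $s$ with $|s|_G\le Kn$.

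*Proof.* Let $B$ be the number of elements of $G$ of length at most $2\eta$. Let $s$ be a shortest element of $\langle u\rangle z$, and let $\sigma$ be a geodesic from $1$ to $s$. It suffices to show that $|s|_G<2(Bn+\eta+1)$. Suppose not, and choose a vertex $x\in\sigma$ at distance more than $Bn+\eta$ from both ends.

Let $0\le j\le B$. The geodesic $u^j\sigma$ runs from $u^j$ to $u^js=sv^j$, so its ends are within $Bn$ of the corresponding ends of $\sigma$. By (H1) and the choice of $x$, there is $y\in\sigma$ with $d(x,u^jy)\le\eta$. Minimality of $s$ gives
$$d(1,y)+d(y,s)=|s|_G\le d(1,u^js)\le d(1,x)+\eta+d(y,s),$$
$$d(1,x)+d(x,s)=|s|_G\le d(u^j,s)\le d(1,y)+\eta+d(x,s).$$
Hence $d(x,y)=|d(1,x)-d(1,y)|\le\eta$, and so $d(x,u^jx)\le2\eta$.

Thus the $B+1$ elements $x^{-1}u^jx$ all have length at most $2\eta$. They are distinct because $u$ has infinite order. This contradicts the definition of $B$. ∎

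We measure length in $P$ using the elements $(x,x)$ for $x\in X$ and $(r,1)$ for $r\in R$. Part (a) of the next lemma shows that they generate $P$. Each has length at most $2L$ in $G\times G$, so
$$|(g,h)|_{G\times G}=|g|_G+|h|_G\le 2L\,|(g,h)|_P. \tag{1}$$

**Lemma 2.**

(a) If $g,h$ are words with $g=_Qh$, then $|(g,h)|_P\le|g|+2|h|+L\operatorname{Area}(gh^{-1})$.

(b) If $(g,h)\in P$ and $t$ is a word with $t=_Gh^{-1}g$, then $\operatorname{Area}(t)=O(|(g,h)|_P+|t|)$.

*Proof.* (a) We show by induction that if $w$ bounds a van Kampen diagram with $E$ edges, then $|(w,1)|_P\le2E$. This is clear for $E=0$. Otherwise write $w=xw'$, where $x$ labels the first boundary edge $e$.

Suppose $e$ lies on a face, whose label read from $e$ is $xt\in R$. Removing $e$ and that face leaves a diagram for $t^{-1}w'$ with $E-1$ edges, and
$$(w,1)=(xt,1)\,(t^{-1}w',1).$$
If $e$ lies on no face, then it separates the diagram. In that case $w=xw_1x^{-1}w_2$, where $w_1$ and $w_2$ bound diagrams with $E-1$ edges in total, and
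$$(w,1)=(x,x)\,(w_1,1)\,(x,x)^{-1}\,(w_2,1).$$
This completes the induction.

Counting the two sides of each edge in a diagram with at most $\operatorname{Area}(w)$ faces gives $2E\le|w|+L\operatorname{Area}(w)$. Now take $w=gh^{-1}$ and use $(g,h)=(w,1)(h,h)$.

(b) Write $(g,h)$ as a product of $\ell=|(g,h)|_P$ generators and their inverses. The two coordinates spell words $g'=_Gg$ and $h'=_Gh$, where $g'$ is obtained from $h'$ by inserting at most $\ell$ relators. So $t'=(h')^{-1}g'$ has area at most $\ell$ and length at most $2L\ell$. Since $t=_Gt'$, (H2) gives $\operatorname{Area}(t)\le\ell+O(|t|+|t'|)$. ∎

Call $u\in G\smallsetminus\{1\}$ *good* if $C(u)\cap N\subseteq\langle u\rangle$. Fact (H3) supplies two kinds of good element.

- If $\pi(u)$ has infinite order, then $u$ is good. Indeed, the cyclic group $C(u)$ has infinite image in $Q$, so $C(u)\cap N=1$.
- If $N\neq1$, then $N$ contains a good element. Take $1\ne b\in N$ and let $a$ generate $C(b)\cap N$. Since $b$ is a power of $a$, we have $C(a)\cap N\subseteq C(b)\cap N=\langle a\rangle$.

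**Lemma 3.** Let $u,w$ be words such that $u$ is good and $w=_Qu^p$ for some $p$. Then
$$U=(u,u)\quad\text{and}\quad V=(w^{-1}uw,\,u)$$
are conjugate in $P$. If $\ell$ is the least $P$-length of a conjugator, then there is an integer $q$ with $w=_Qu^q$ such that
$$\lambda|q|\le|u^q|_G\le2L\ell+|w|\qquad\text{and}\qquad\operatorname{Area}(wu^{-q})=O(\ell+|w|+|q||u|).$$

*Proof.* The element $(u^{-p}w,1)\in P$ conjugates $U$ to $V$. Let $(g,h)\in P$ be a conjugator of length $\ell$. Both $gw^{-1}$ and $h$ commute with $u$, so
$$h^{-1}gw^{-1}u^p\in C(u)\cap N\subseteq\langle u\rangle.$$
Therefore $h^{-1}g=_Gu^{-q}w$ for some $q$, and in particular $w=_Qu^q$. The first estimate follows from (H4) and (1). The second is Lemma 2(b) for $t=u^{-q}w$, a cyclic permutation of $wu^{-q}$. ∎

## 4. Proof of Theorem 1

Inequality (1) gives $\mathrm{CL}_P(n)\le\Lambda(2Ln)$, which is the middle inequality of part 1.

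### The upper bound $\Lambda\preceq\delta^c_Q$

Suppose that $(z_1,z_2)\in P$ conjugates $(u_1,u_2)\in P$ to $(v_1,v_2)$, where each $u_i$ and $v_i$ has length at most $n$ in $G$. Whenever $u_i\ne1$, use Lemma 1 to write $z_i=u_i^{k_i}s_i$ with $|s_i|_G\le Kn$. Then $s_i$ conjugates $u_i$ to $v_i$.

If both $u_i$ are trivial, there is nothing to prove. If exactly one $u_i$ is nontrivial, then $(s_i,s_i)$ is a conjugator of $P$-length at most $Kn$.

Otherwise, represent $u_1,s_1,s_2$ by geodesic words and put $w=s_2s_1^{-1}$. Since $u_1=_Qu_2$ and $z_1=_Qz_2$, we have $w=_Qu_1^{k_1-k_2}$. Choose $p$ with $w=_Qu_1^p$ and $|p|\le o(u_1)/2$. Then $(w,u_1,p)$ is $(2K+1)n$-admissible. The element $Z=(u_1^ps_1,s_2)$ lies in $P$ and conjugates $(u_1,u_2)$ to $(v_1,v_2)$. By Lemma 2(a),
$$|Z|_P\le3Kn+|p|n+L\operatorname{Area}(wu_1^{-p})\le3Kn+L\,\delta_Q^c\big((2K+1)n\big).$$

### The lower bound $\delta_Q\preceq\mathrm{CL}_P$

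If $N=1$, then $\delta_Q(n)=O(n)$ by (H2), and we are done. Otherwise fix a word $a$ representing a good element of $N$. Given $w=_Q1$ with $|w|\le n$, apply Lemma 3 with $u=a$. Here $U$ is fixed and
$$V=(w,w)^{-1}(a,1)(w,w)(1,a),$$
so $\ell\le\mathrm{CL}_P(2n+C_0)$ for a constant $C_0$. The lemma gives $|q|=O(\ell+n)$, and then
$$\operatorname{Area}(w)\le\operatorname{Area}(wa^{-q})+|q|\operatorname{Area}(a)=O(\ell+n).$$
This completes part 1.

### Parts 2 and 3

Let $Q$ be torsion-free. We claim that there is a constant $C$ such that every $n$-admissible triple $(w,u,p)$ satisfies
$$|p|=O\big(\Lambda(Cn)+n\big), \tag{2}$$
$$\operatorname{Area}(wu^{-p})+|p|n=O\big(\Lambda(Cn)+n+|p|n\big). \tag{3}$$
If $u=_Q1$, then $p=0$, and the claim follows from $\delta_Q\preceq\Lambda$. Otherwise $u$ has infinite order in $Q$, so Lemma 3 applies and $q=p$. As $|U|_{G\times G}+|V|_{G\times G}\le4n$, we have $\ell\le\Lambda(4n)$. The two estimates of the lemma now give (2) and (3).

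Substituting (2) into (3) gives
$$\delta^c_Q(n)=O\big(n\,(\Lambda(Cn)+n)\big), \tag{4}$$
which is part 2.

If $Q$ has uniformly quasigeodesic cyclics, then it is torsion-free, and every $n$-admissible triple has $|p|=O(n)$. So (3) gives $\delta_Q^c(n)=O(\Lambda(Cn)+n^2)$. When $n^2\preceq\Lambda(n)$, this yields $\delta^c_Q\preceq\Lambda$. Together with part 1, this proves part 3. ∎

### The literal form of part 2

We check that the convention of Section 1 matters only when $G=Q=\mathbb Z$.

Suppose $G$ is not cyclic, and fix $b\ne1$. Then $C(b)$ has infinite index. Otherwise each $g\ne1$ would have a power $g^m\ne1$ in $C(b)$. Both $g$ and $b$ would lie in the cyclic group $C(g^m)$, so $G=C(b)$ would be cyclic.

The coset graph of $C(b)$ is therefore infinite, connected and locally finite. So for each $n$ there is an element $z$ of length $n$ that is shortest in $C(b)z$. Every conjugator in $P$ from $(b,b)$ to $(z^{-1}bz,z^{-1}bz)$ has its second coordinate in $C(b)z$, and so has $P$-length at least $n$. Hence $\Lambda(4n+4|b|_G)\ge n$, and (4) gives $\delta^c_Q(n)\preceq n\Lambda(n)$ literally.

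If $G$ is cyclic and $Q$ is torsion-free, then either $G=Q=\mathbb Z$, or $Q=1$ and $\delta_Q^c(n)=O(n)$.

## 5. Proof of Theorem 2

The factor $n$ in (4) arises because (2) bounds only $|p|$. We bound $|p|n$ by applying Lemma 3 to a lift of $\pi(u)$ with large translation length. We use the following result of Calegari and Fujiwara [8, Theorem A′].

> Let $a$ be an element of infinite order in a hyperbolic group $G$, and suppose that no positive power of $a$ is conjugate to its inverse. Then there are a function $\phi:G\to\mathbb R$ and a constant $D$ such that $\phi(a)=1$, $\phi(g^m)=m\phi(g)$ and $|\phi(gh)-\phi(g)-\phi(h)|\le D$ for all $g,h\in G$ and $m\in\mathbb Z$.

Fix a word $a$ representing a nontrivial element of $N$. It satisfies the hypothesis. Indeed, suppose $b^{-1}a^mb=a^{-m}$ with $m>0$. Then $b\ne1$, and both $b$ and $a^m$ lie in the cyclic group $C(b^2)$. They therefore commute, which forces $a^{2m}=1$, a contradiction.

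Take $\phi$ and $D$ as above and put $M=D+\max_{x\in X}|\phi(x)|$. Then $|\phi(g)|\le M|g|_G$ for all $g\in G$.

Let $(w,u,p)$ be $n$-admissible with $p\neq0$, so that $\pi(u)$ has infinite order. Put
$$\tilde u=ua^k,\qquad k=\lceil(M+1)n+D\rceil.$$
Then $\tilde u=_Qu$, $|\tilde u|=O(n)$ and $\phi(\tilde u)\ge k-Mn-D\ge n$. Lemma 3 applies to $\tilde u$ and $w$, with $q=p$ and $\ell\le\Lambda(C'n)$ for a constant $C'$. It gives
$$|p|n\le|\phi(\tilde u^p)|\le M|\tilde u^p|_G=O\big(\Lambda(C'n)+n\big).$$
This bound on $|p|n$ is trivial when $p=0$. Substituting it into (3) gives $\delta_Q^c\preceq\Lambda$. The reverse inequality is part 1 of Theorem 1. ∎

The hypothesis $N\ne1$ cannot be omitted. If $N=1$ and $G\ne1$, then $P$ is the diagonal, so $\Lambda(n)=O(n)$ by Lemma 1. On the other hand, for a generator $x\neq_G1$, the triple $(x^{n-1},x,n-1)$ shows that $\delta^c_Q(n)\ge n(n-1)$.
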